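# Variational bounds on the rashbon–rashbon interaction for an arbitrary Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong Rashba spin-orbit coupling $\boldsymbol\lambda=(\lambda_x,\lambda_y,\lambda_z)$ binds attractive spin-½ fermions into rashbons. For the spherical gauge field, Gaussian theory gives the rashbon–rashbon scattering length $a_R=4.02/\lambda$, with no estimate of the error. We bound the ground-state energy of the full zero-range many-body problem from above, using a BCS state multiplied by a four-particle correlation factor. The resulting bound on the rashbon interaction has a closed form for every gauge field and every fermion scattering length $a_s$ that supports a pair. It always lies below the Gaussian value. For $1/a_s\ge0$, which includes the rashbon limit, it is less than $0.575$ times that value for all gauge fields. For the spherical gauge field we prove $a_R<1.76/\lambda$, so the Gaussian result is too large by more than a factor of two.

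## I. Introduction

Uniform non-Abelian gauge fields give cold atoms a generalized Rashba spin-orbit interaction [1]. For fermions this strengthens pairing [2], and raising $\lambda=|\boldsymbol\lambda|$ drives a BCS–BEC crossover at fixed attraction [3]. Once $\lambda$ exceeds both $k_F$ and $1/|a_s|$, the pairs are rashbons, whose binding energy and mass $m^R$ depend only on the gauge field [4].

Vyasanakere and Shenoy [5] studied the collective modes of the rashbon condensate (RBEC) in Gaussian theory. For the spherical gauge field they obtained

$$a_R^{G}=\frac{3\sqrt3\,(4+\sqrt2)}{7\lambda}\approx\frac{4.019}{\lambda}.\tag{1}$$

They argued that $a_R\propto1/\lambda$ for generic gauge fields, and noted that the coefficient might need a better treatment. He and Huang [6] extended the Gaussian calculation to all $\lambda a_s$. Iskin [7] identified it with the Born approximation and added the two-loop diagram numerically, but found the loop expansion uncontrolled on the $a_s>0$ side of resonance.

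More is known at $\lambda=0$. There the four-body solution replaces the Born value $2a_s$ by $0.60a_s$ [8], and Goto has proved stability and the leading low-density energy [9]. With spin-orbit coupling, we know of no controlled result beyond the Born approximation in the rashbon limit. How far is Eq. (1) from the true value, and does the error persist for other gauge fields?

Let $-\mathcal E$ be the energy of one pair at rest, and $e(\rho)$ the ground-state energy density at fermion density $\rho$. Define

$$g_R=\limsup_{\rho\to0}\frac{8}{\rho^2}\Big[e(\rho)+\frac{\mathcal E\rho}{2}\Big].\tag{2}$$

In an RBEC this is the boson coupling $4\pi a_R/m^R$. Writing $g_G$ for its Gaussian value, we prove

$$g_R<0.575\,g_G\quad\text{for every gauge field, if }1/a_s\ge0,\tag{3}$$

$$g_R<0.437\,g_G\quad\text{for the spherical gauge field at }1/a_s=0.\tag{4}$$

These bounds are one-sided, and they do not determine $a_R$. Their proof needs no assumption about the ground state.

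Combining a Jastrow factor with small boxes is a standard way to bound the energy of a dilute gas [10]. The hyperradius on which our factor depends is familiar from the four-fermion problem [11]. The new steps are the inequalities that reduce the correlated four-fermion integrals to two-body quantities, even though spin-orbit coupling makes the integrands change sign.

Sec. II derives the general bound. Sec. III sharpens it for the spherical gauge field, and Sec. IV treats generic gauge fields and the consequences for the RBEC. Sec. V is a summary.

## II. Formulation

### A. Model and two-body input

We set $\hbar=m=1$. The one-particle Hamiltonian is $h=p^2/2-\mathbf p\cdot\boldsymbol\sigma_\lambda$, with $\boldsymbol\sigma_\lambda=(\lambda_x\sigma_x,\lambda_y\sigma_y,\lambda_z\sigma_z)$. The contact interaction is defined by the energy functional

$$\mathcal Q[\Phi]=\lim_{\eta\to0}\Big\{\frac12\sum_i\int_{\text{all }r_{jk}>\eta}\!\big(|(\mathbf p-\boldsymbol\sigma_\lambda)_i\Phi|^2-\lambda^2|\Phi|^2\big)-\Big(\frac1\eta+\frac1{a_s}\Big)\sum_{i<j}\oint_{r_{ij}=\eta}\!|\Phi|^2\Big\}.\tag{5}$$

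It acts on antisymmetric functions with singlet $1/r_{ij}$ singularities. Its natural boundary condition is the Bethe–Peierls condition for spin-orbit coupled atoms [12].

Throughout, $\operatorname{tr}$ is the spin trace normalized to $\operatorname{tr}1=1$. Put

$$\omega(\mathbf k)=2h(\mathbf k)+\mathcal E,\qquad\phi=\omega^{-1},\qquad I_n=\int\!\frac{d^3k}{(2\pi)^3}\operatorname{tr}\phi^n .$$

We assume that a pair is bound, so that $\kappa_i^2=\mathcal E-\lambda_i^2>0$ for $i=x,y,z$.

The kernel $\phi(\mathbf x)$ decays exponentially and obeys $\phi(-\mathbf x)=\phi(\mathbf x)^\dagger$. It is a real multiple of an SU(2) matrix, so the norm $|\phi|=(\operatorname{tr}\phi^\dagger\phi)^{1/2}$ is multiplicative. We abbreviate $\phi_{12}=\phi(\mathbf x_1-\mathbf x_2)$.

The pair wave function is $\varphi(1,2)=[\phi_{12}\,i\sigma_y]_{s_1s_2}$. It is antisymmetric and solves $(h_1+h_2+\mathcal E)\varphi=0$ away from contact. Expanding $\phi(\mathbf k)$ at large $k$ gives

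$$4\pi\phi(\mathbf x)=\frac1r-\frac1{a_s}+i\,\hat{\mathbf x}\cdot\boldsymbol\sigma_\lambda+O(r),\tag{6}$$

where the remainder has a bounded gradient. Requiring the constant term to be $-1/a_s$ fixes $\mathcal E$.

Along a direction $\hat{\mathbf k}$, the eigenvalues of $\omega$ are $(k\mp\Lambda)^2+\kappa^2$, with $\kappa^2=\sum_i\kappa_i^2\hat k_i^2$ and $\Lambda^2=\mathcal E-\kappa^2$. Adding the two helicities turns the radial integral of a function $G(\omega)$ into $(4\pi^2)^{-1}\int_{-\infty}^\infty dt\,(t^2+\Lambda^2)\,G(t^2+\kappa^2)$. With $\langle\cdot\rangle$ denoting the average over directions, this gives

$$\frac1{a_s}=\Big\langle2\kappa-\frac{\mathcal E}{\kappa}\Big\rangle,\qquad I_2=\frac{\mathcal E}{8\pi}\langle\kappa^{-3}\rangle=\frac{\mathcal E}{8\pi\kappa_x\kappa_y\kappa_z}.\tag{7}$$

The last equality is the formula for the volume of an ellipsoid. The higher moments follow from $I_3=-\frac12\partial_{\mathcal E}I_2$ and $I_4=\frac16\partial_{\mathcal E}^2I_2$.

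At low density, the gap and number equations of Ref. [5] give the pair chemical potential $\mu^R=2\Delta_0^2I_3/I_2$ and the pair density $\rho/2=\Delta_0^2I_2$. Hence $g_G=2I_3/I_2^2$. To write this explicitly, let

$$u_i=\lambda_i^2/\kappa_i^2,\quad\zeta=1+\sum_iu_i,\quad\Sigma_2=\sum_{i<j}u_iu_j,\quad\Sigma_3=u_xu_yu_z .$$

Differentiating Eq. (7) yields the two lengths that we need:

$$d\equiv\frac{g_G}{4\pi}=\frac{\zeta\,\kappa_x\kappa_y\kappa_z}{\mathcal E^2},\qquad\ell^2\equiv\frac{I_4}{I_3}=\frac{3\zeta^2-4\Sigma_2}{6\zeta\mathcal E}.\tag{8}$$

The first expression reduces to the isotropic and planar Born results of Ref. [7].

### B. Correlated trial state

The BCS state of $M$ pairs is the Pfaffian $\Psi_{2M}=\sum_{\mathcal P}\operatorname{sgn}\mathcal P\prod_{(ij)\in\mathcal P}\varphi(i,j)$, summed over pairings $\mathcal P$. For four particles, let $y=\frac14\sum_{i<j}r_{ij}^2$ be the squared hyperradius.

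Let $f(y)$ increase to 1, with $f\ge0$, and let it be Lipschitz as a function of $\sqrt y$. We show that

$$g_R\le\mathcal G[f]\equiv\frac2{I_2^2}\int d^3x\,d^3x'\,\tau f^2+\frac1{24I_2^2}\int|\nabla f|^2|\Psi_4|^2,\tag{9}$$

where $\tau=\operatorname{tr}[\phi(-\mathbf x)\phi(\mathbf x-\mathbf x')\phi(\mathbf x')]$. In the first integral two particles sit at the origin, so $y=\frac12x^2+\frac12x'^2+\frac14|\mathbf x-\mathbf x'|^2$. The second integral runs over three relative positions, and $\nabla$ acts on all four particles. Since $\int\tau=I_3$, the choice $f=1$ returns $g_G$.

**Energy identity.** Near $\mathbf x_i=\mathbf x_j$, write $\Psi=\phi_{ij}\mathcal A_{ij}+\mathcal B_{ij}$. The first term collects the pairings that contain $(ij)$.

Let $F$ be real, symmetric, Lipschitz and of compact support. Integrate Eq. (5) by parts for $\Phi=F\Psi$, using $(\sum_ih_i+M\mathcal E)\Psi=0$ away from contact. The bulk leaves $\frac12\int|\nabla F|^2|\Psi|^2$, and each small sphere contributes

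$$-\oint F^2\Big(\frac12\partial_r+\frac1\eta+\frac1{a_s}\Big)|\Psi|^2 .$$

By Eq. (6),

$$|\Psi|^2=\frac{|\mathcal A|^2}{16\pi^2}\Big(\frac1{r^2}-\frac2{a_sr}\Big)+\frac{\operatorname{Re}\mathcal A^\dagger\mathcal B}{2\pi r}+\dots$$

The $|\mathcal A|^2$ terms cancel in the surface integral. The omitted terms vanish after integration as $\eta\to0$; near a third particle they produce at worst $\eta^2\ln\eta$. Therefore

$$\mathcal Q[F\Psi]+M\mathcal E\|F\Psi\|^2=\frac12\int|\nabla F|^2|\Psi|^2-\sum_{i<j}\int_{\mathbf x_i=\mathbf x_j}F^2\operatorname{Re}\mathcal A_{ij}^\dagger\mathcal B_{ij}.\tag{10}$$

**Choice of $F$.** Assume first that $f=1$ for $y\ge y_c$. In a cube of side $L$ take

$$F=F_0\prod_i\chi(\mathbf x_i/L),\qquad F_0=f\big(\min_Sy_S\big).$$

Here $S$ runs over all sets of four particles, and $0\le\chi\le1$ is smooth and supported inside the unit cube. Write $\chi_n=\int\chi^n$.

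Set $M=\lceil\rho^{-4/5}\rceil$ and $L^3=2M/\rho$. Then both $\epsilon=M^2/L^3$ and $L/M$ vanish like $\rho^{1/5}$.

**Loop expansion.** Expand $|\Psi|^2$ over two pairings $\mathcal P,\mathcal P'$. Their union splits into loops. After the spin sums, a loop through $\nu$ pairs has weight

$$2(-1)^{\nu-1}\operatorname{tr}[\phi_{12}\phi_{23}\cdots\phi_{2\nu,1}].$$

The product $\mathcal A^\dagger\mathcal B$ has the same expansion, with one link of a $\nu\ge2$ loop contracted to a point.

The terms with $\mathcal P=\mathcal P'$, integrated against $\prod_i\chi^2$, give $D=(2M-1)!!\,W^M$, where $W=2I_2\chi_4L^3[1+o(1)]$. We measure all other terms relative to $D$.

Because $|\phi|$ is integrable and square integrable, a loop with one vertex fixed has absolute integral at most $C^\nu$. This also holds for a contracted loop. We will need at most one *mark*, meaning a factor $\mathbb 1[y_S<y_c]$. A mark ties the loops that meet $S$ into one cluster, which has a single free position and hence a single factor $L^3$. Every other loop is a cluster by itself.

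There are at most $M^\nu/\nu!$ ways to choose $\nu$ pairs of $\mathcal P$, and at most $2^\nu\nu!$ choices of $\mathcal P'$ on them. The mark and the contraction can be placed in polynomially many ways. Clusters of $\nu$ pairs therefore contribute at most $L^3(CM/L^3)^\nu$ in absolute value. It follows that:

- one cluster with $\nu\ge2$ costs $O(\epsilon)$;
- a cluster with $\nu\ge3$, or two clusters with $\nu\ge2$, cost $O(\epsilon^2)$;
- all remaining loops supply a factor $e^{O(\epsilon)}$.

**Norm.** Since $1\ge F_0^2\ge1-\sum_S\mathbb 1[y_S<y_c]$, we have $\|F\Psi\|^2=D[1+O(\epsilon)]$.

**Contact term.** Up to $O(\epsilon^2)$, the contracted loop has $\nu=2$ and every other loop has $\nu=1$. Let $S$ be the four particles on the contracted loop. Then

$$0\le f(y_S)^2-F_0^2\le\sum_{S'\ne S}\mathbb 1[y_{S'}<y_c],$$

so replacing $F_0$ by $f(y_S)$ also costs $O(\epsilon^2)$.

There are $\binom M2$ choices of the two pairs, two choices of the contracted link, and two choices of $\mathcal P'$. Each contributes $2\tau$ to Eq. (10). The contact term is thus

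$$\binom M2\frac{8\chi_8L^3}{W^2}\int\tau f^2+o(\epsilon).$$

**Gradient term.** For any $\delta>0$,

$$|\nabla F|^2\le(1+\delta)\sum_S|\nabla f(y_S)|^2\prod_i\chi^2+(1+\delta^{-1})\Big|\nabla\prod_i\chi\Big|^2 .$$

The last term contributes $O(M/L^2)=o(\epsilon)$. In the first term, up to $O(\epsilon^2)$, the set $S$ consists of two pairs of $\mathcal P$ and also of two pairs of $\mathcal P'$. This contributes

$$(1+\delta)\binom M2\frac{\chi_8L^3}{6W^2}\int|\nabla f|^2|\Psi_4|^2+o(\epsilon).$$

**Thermodynamic limit.** Adding these terms, the energy in one cube is at most

$$-M\mathcal E+\frac{M^2}{2L^3}\frac{\chi_8}{\chi_4^2}\big(\mathcal G[f]+O(\delta)+o(1)\big).$$

Now fill space with such cubes and antisymmetrize. The supports are disjoint and the interaction has zero range, so the energies add.

Let $\rho\to0$, then $\delta\to0$ and $\chi\to1$. This proves Eq. (9) when $f=1$ for $y\ge y_c$. For general $f$, apply the result to $\min(1,f/f(y_c))$ and let $y_c\to\infty$ by dominated convergence.

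### C. Evaluation of the bound

For $b>0$ and $0<c\le1$, choose

$$f^2=1-\frac cw,\qquad w=\sqrt{1+y/b^2}.$$

Every negative power of $w$ is a positive superposition of Gaussians $e^{-\beta y}$. This property lets us control both integrals in Eq. (9).

**Gradient integral.** Using $|\nabla y|^2=4y$,

$$|\nabla f|^2=\frac{c^2(w^2-1)}{4b^2w^5(w-c)}\le\mathcal M(y)\equiv\frac{c^2}{4b^2}\big(w^{-4}+w^{-5}\big).$$

Since $|\Psi_4|^2\ge0$, the gradient term in Eq. (9) is at most

$$\frac1{2I_2^2}\int\mathcal M\,\Big(|\phi_{12}|^2|\phi_{34}|^2-\operatorname{tr}\phi_{12}\phi_{23}\phi_{34}\phi_{41}\Big).$$

The exchange part can only lower this value. To see this, write $e^{-\beta y}\propto\int d^3X\prod_{i=1}^4\gamma(\mathbf x_i-\mathbf X)$, with $\gamma(\mathbf x)=e^{-\beta x^2}$. The exchange integral then becomes the operator trace of $(\gamma^{1/2}\phi\gamma^{1/2})^4$, which is nonnegative. We drop it.

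In the direct part, $y=R^2+\frac12(r^2+r'^2)$, where $r,r'$ are the pair sizes and $\mathbf R$ joins the pair centres. Integrating over $\mathbf R$ bounds the gradient term by $\frac\pi2c^2b\,\overline H$. Here $\overline H$ is the mean of

$$H(z)=\frac\pi4(1+z)^{-1/2}+\frac13(1+z)^{-1},\qquad z=\frac{r^2+r'^2}{2b^2},\tag{11}$$

with $\mathbf r,\mathbf r'$ drawn independently from $|\phi|^2/I_2$. In particular, $\overline H\le H(0)=\frac\pi4+\frac13$.

**Contact integral.** We need a lower bound on $T(\beta)=\int\tau e^{-\beta y}$. Jensen's inequality does not apply directly, because $\tau$ need not be positive.

Use the inner product $(Y,v)=\int d^3x\operatorname{tr}Y^\dagger v$, and put $v=e^{-\beta x^2/2}\phi(\mathbf x)$. Let $\mathbf q$ be a Gaussian vector with $\mathbb E\,e^{i\mathbf q\cdot\mathbf x}=e^{-\beta x^2/4}$, so that $\mathbb E\,q^2=3\beta/2$. Then

$$T(\beta)=\mathbb E\,\big(v,\phi(\mathbf p-\mathbf q)\,v\big).$$

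Let $\phi^{(n)}(\mathbf x)$ be the kernel of $\phi^n$, and take $Y=e^{i\mathbf q\cdot\mathbf x/2}\phi^{(2)}(\mathbf x)$. The Cauchy–Schwarz inequality gives

$$|\mathbb E(Y,v)|^2\le T(\beta)\;\mathbb E\,\big(Y,\omega(\mathbf p-\mathbf q)Y\big).$$

Because $\omega$ is quadratic in momentum, the last factor equals $I_3+\frac38\beta I_4$. Hence

$$\frac{T(\beta)}{I_3}\ge\frac{\big[\int P\,e^{-9\beta r^2/16}\big]^2}{1+\frac38\beta\ell^2},\qquad P(\mathbf x)=\frac{\operatorname{tr}\phi^{(2)}(\mathbf x)^\dagger\phi(\mathbf x)}{I_3},\qquad\int P=1.\tag{12}$$

Suppose that a length $s$ satisfies

$$\int P\,e^{-tr^2}\ge e^{-ts^2}\quad\text{for all }t>0.\tag{13}$$

Then $T(\beta)\ge I_3e^{-\beta\bar y}$, where

$$\bar y=\tfrac98s^2+\tfrac38\ell^2.\tag{14}$$

Superposing the Gaussians gives $\int\tau/w\ge I_3(1+\bar y/b^2)^{-1/2}$.

**A value of $s$ valid for every gauge field.** Compare $P$ with the probability density $P_*=|\phi^{(3/2)}|^2/I_3$. For positive matrices $A$ and $B$,

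$$\operatorname{tr}(A^2B+AB^2)\ge2\operatorname{tr}A^{3/2}B^{3/2}.$$

This follows by expanding in the two eigenbases and applying the scalar inequality to each term.

Take $A=\phi(\mathbf k)$ and $B=\phi(\mathbf k+\mathbf q)$, and integrate over $\mathbf k$. Since $P$ is even, this shows that the Fourier transform of $P$ is everywhere at least that of $P_*$. A Gaussian has a positive Fourier transform, so $\int Pe^{-tr^2}\ge\int P_*e^{-tr^2}$. By Jensen's inequality, Eq. (13) holds whenever $s^2\ge\int r^2P_*$.

To bound this moment, work in the eigenbasis of $\omega(\mathbf k)$. A matrix element of $\nabla G(\omega)$ equals the corresponding element of $\nabla\omega$, times the mean of $G'$ between the two eigenvalues. The squared mean of $\frac32\omega^{-5/2}$ is at most the mean of $\frac94\omega^{-5}$. Using $\nabla^2\omega=6$, we find

$$I_3\!\int r^2P_*=\int\!\frac{d^3k}{(2\pi)^3}\operatorname{tr}(\nabla\phi^{3/2})^2\le-\frac9{16}\int\!\frac{d^3k}{(2\pi)^3}\operatorname{tr}\nabla\phi^4\!\cdot\!\nabla\omega=\frac{27}8I_4 .$$

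Thus $s^2=\frac{27}8\ell^2$ is always allowed.

Combining the two integrals, we arrive at

$$\boxed{\ \frac{g_R}{g_G}\le1-\frac c{\sqrt{1+\bar y/b^2}}+\frac{c^2b}{8d}\,\overline H\ }\tag{15}$$

For any gauge field and scattering length one may insert

$$\bar y=\frac{267}{64}\,\ell^2,\qquad\overline H=\frac\pi4+\frac13,\tag{16}$$

with $d$ and $\ell$ given by Eq. (8). Equations (15) and (16) are the general result of this paper. Taking $c$ small shows that $g_R<g_G$ whenever a pair is bound.

## III. Bound for the spherical gauge field

For $\lambda_x=\lambda_y=\lambda_z=\lambda/\sqrt3$ the pair wave function is elementary, and both entries of Eq. (16) can be improved. Use units with $\lambda/\sqrt3=1$, so that $\kappa^2=\mathcal E-1$. Then [2,6]

$$\phi(\mathbf x)=\frac{e^{-\kappa r}}{4\pi r}\Big[\cos r+\frac{\sin r}\kappa+i\boldsymbol\sigma\cdot\hat{\mathbf x}\Big(\sin r-\frac{\cos r}\kappa+\frac{\sin r}{\kappa r}\Big)\Big].$$

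In the rashbon limit $1/a_s=0$, Eqs. (7) and (8) give

$$\kappa=1,\quad I_2=\frac1{4\pi},\quad I_3=\frac1{8\pi},\quad d=1,\quad\ell^2=\frac34 .$$

### A. Moments of the pair wave function

The squared norm can be written in two ways:

$$16\pi^2r^2|\phi|^2=e^{-2\kappa r}\Big[1+\frac{2\sin^2r}{\kappa r}+\frac{(r^{-1}\sin r-\cos r)^2+\sin^2r}{\kappa^2}\Big]\tag{17}$$

$$=(1+\kappa^{-2})e^{-2\kappa r}-\kappa^{-2}\frac{d}{dr}\frac{e^{-2\kappa r}\sin^2r}{r}.\tag{18}$$

Every term in Eq. (17) decreases with $\kappa$. Since $P=-\partial_{\mathcal E}|\phi|^2/2I_3$, it follows that $P\ge0$. Jensen's inequality therefore gives Eq. (13) with $s^2=\int r^2P$.

Integrating Eq. (18) by parts gives

$$4\pi\!\int r^2|\phi|^2d^3x=\frac{\kappa^2+1}{4\kappa^5}+\frac1{2\kappa^3(\kappa^2+1)} .$$

At $\kappa=1$ this expression equals $3/4$, and its $\kappa$ derivative equals $-3$. Hence $s^2=3/2$, and Eq. (14) gives $\bar y=63/32$.

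The same integration by parts gives the fourth moment at $\kappa=1$:

$$4\pi\!\int r^4|\phi|^2d^3x=\frac32+4\int_0^\infty r^2e^{-2r}\sin^2r\,dr=\frac{17}8 .$$

### B. Rashbon–rashbon scattering length

Take $b=2$ and $c=1$. The variable $z$ of Eq. (11) then has mean $3/16$ and mean square $43/512$.

A distribution with weight $25/43$ at $z=0$ and weight $18/43$ at $z_0=43/96$ has the same two moments. Because $H'''<0$, the function $H$ lies below the parabola that matches $H(0)$, $H(z_0)$ and $H'(z_0)$, for all $z\ge0$. Therefore

$$\overline H\le\tfrac{25}{43}H(0)+\tfrac{18}{43}H(z_0)<\tfrac{25}{43}(1.11874)+\tfrac{18}{43}(0.88293)<1.0201 .$$

Equation (15) now gives

$$\frac{g_R}{g_G}\le1-\sqrt{\frac{128}{191}}+\frac{1.0201}4<0.437,$$

which is Eq. (4). The rashbon mass is an exact two-body quantity, so the same ratio applies to the scattering length:

$$\boxed{\ a_R<0.437\,a_R^G<\frac{1.76}{\lambda}\ }\tag{19}$$

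As a check, set $\lambda=0$ and $a_s=1$, so that $\phi=e^{-r}/4\pi r$. Then $s^2=3/2$ and $\ell^2=1/2$, and the second and fourth moments of the pair size are $1/2$ and $3/2$. The same steps bound the dimer–dimer scattering length by $0.88a_s$. This is consistent with the exact value $0.60a_s$ [8], and it removes four fifths of the error in the Born value $2a_s$.

## IV. Properties of rashbon Bose–Einstein condensates

### A. Generic gauge fields

We now prove Eq. (3). The main step is to show that $\ell\le d$ whenever $1/a_s\ge0$.

The function $2\kappa-\mathcal E/\kappa$ is increasing and concave in $\kappa^2$. By Eq. (7) and Jensen's inequality, $1/a_s\ge0$ therefore implies $\langle\kappa^2\rangle\ge\mathcal E/2$. Since $\kappa_i^2=\mathcal E/(1+u_i)$, this says $\sum_i(1+u_i)^{-1}\ge3/2$, or equivalently

$$\Sigma_2+3\Sigma_3\le\zeta+2.\tag{20}$$

From Eq. (8),

$$\frac{\ell^2}{d^2}=\frac{(\zeta+\Sigma_2+\Sigma_3)(3\zeta^2-4\Sigma_2)}{6\zeta^3}.$$

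If $\Sigma_2+\Sigma_3\le\zeta$, the numerator is at most $2\zeta\cdot3\zeta^2$, and we are done.

Otherwise Eq. (20) gives $\Sigma_3<1$, and hence $\Sigma_2>\zeta-1$. Together with $\Sigma_2\le(\zeta-1)^2/3$, this forces $\zeta>4$, and so $\Sigma_2>3\zeta/4$. The numerator is then less than $(2\zeta+2)(3\zeta^2-3\zeta)<6\zeta^3$. In both cases $\ell\le d$.

Taking $c=1$ and $b=2.4\,d$ in Eqs. (15) and (16) gives

$$\frac{g_R}{g_G}\le1-\Big(1+\frac{267}{64\times5.76}\Big)^{-1/2}+0.3\Big(\frac\pi4+\frac13\Big)<0.2385+0.3357<0.575 .$$

This proves Eq. (3).

Individual gauge fields allow smaller constants. For the extreme oblate field $\boldsymbol\lambda=\lambda(1,1,0)/\sqrt2$ at $1/a_s=0$, one has $\mathcal E=1.439\,\lambda^2/2$ [7] and $\ell^2=0.750\,d^2$. The choice $b=2.2\,d$ then gives $g_R<0.53\,g_G$.

Every gauge field with at least two nonzero components binds a pair at $1/a_s=0$ [2]. For such a field, the quantities in Eq. (15) are continuous in $1/(\lambda a_s)$ near zero. The stated bounds therefore hold for either sign of $a_s$, however weak the attraction, once $\lambda|a_s|$ is large enough.

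### B. Chemical potential and sound speed

So far we have made no assumption about the ground state. Suppose now that the dilute gas is the Bogoliubov fluid of rashbons proposed in Ref. [5], with density $\rho_R=\rho/2$. Its chemical potential and its sound speed along axis $i$ are

$$\mu^R=g_R\rho_R,\qquad c_s^2(i)=\frac{g_R\rho_R}{m_i^R}.$$

In the rashbon limit, our bounds place $c_s$ below $0.76$ of its Gaussian value for every gauge field and direction. For the spherical gauge field the factor is $0.67$, and

$$\mu^R<0.437\times\frac{2\sqrt3\,\pi\rho}{\lambda}.$$

These corrections do not disappear as $k_F/\lambda\to0$. Lowering the density makes the rashbon gas dilute, but it does not make an individual rashbon collision weak. The leading-order phase stiffness $\rho_R/m_i^R$ of Ref. [5] does not contain $g_R$, so the bounds do not affect it.

## V. Summary

We have bounded the rashbon interaction in the zero-range many-body problem, in the thermodynamic limit. The main results are:

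- For every gauge field and scattering length that bind a pair, the coupling obeys the closed-form bound of Eqs. (15) and (16). This bound is strictly below the Gaussian value.
- For $1/a_s\ge0$, and in the rashbon limit reached from either side, the coupling is less than $0.575$ times the Gaussian value for all gauge fields.
- For the spherical gauge field, $a_R<1.76/\lambda$, compared with the Gaussian value $4.02/\lambda$.
- In the RBEC, the Gaussian chemical potential and sound speed are therefore too large at leading order in the density.

We have not proved a lower bound on $a_R$. Its exact value still requires the solution of the spin-orbit coupled four-body problem.
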